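# A Short Derivation of the Two-Variable Wilson Model for the Generic Superintegrable System on the 3-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Miller and Post showed that the symmetries of the generic superintegrable system on the 3-sphere generate a closed quadratic algebra, modeled by difference operators for Tratnik's two-variable Wilson and Racah polynomials. We give a proof that can be checked by hand. An explicit bijection sends monomials to products of Pochhammer symbols, and one elementary identity in one variable shows that it turns the differential operators into the difference operators. The argument uses no structure equations, connection coefficients or multivariable difference equations. It gives an isomorphism of algebras for all parameters and in every dimension. The structure equations are derived separately by vector algebra. The bases and their norms follow from one-variable Wilson theory.

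## 1 Introduction

A quantum Hamiltonian with $n$ degrees of freedom is called superintegrable if it commutes with $2n-1$ algebraically independent differential operators, itself included. The generic system on the sphere $x_0^2+\dots+x_n^2=1$ is built from the operators

$$L_{ij}=(x_i\partial_{x_j}-x_j\partial_{x_i})^2+\frac{a_ix_j^2}{x_i^2}+\frac{a_jx_i^2}{x_j^2},\qquad H^{(k)}=\sum_{0\le i<j\le k}L_{ij}+\sum_{i=0}^ka_i .$$

Its Hamiltonian is $H=H^{(n)}$, and its symmetry algebra $\mathcal A$ is generated by the $L_{ij}$. We write $a_k=\frac14-b_k^2$ and $c_k=b_k+1$.

For $n=2$, Kalnins, Miller and Post [2] modeled $\mathcal A$ by the difference operator of the Wilson polynomials. Their result for $n=3$ [1] has three parts, which we prove in the following form. Our indices $0,1,2,3$ are their $3,1,2,4$.

**(I)** The six $L_{ij}$ are linearly independent, and any five are algebraically independent. They generate an algebra that closes at order 6, and they satisfy a relation of order 8. The equations are (2.3) and (2.5)–(2.7).

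**(II)** For all complex $b_k$, the algebra $\mathcal A$ is isomorphic to the algebra generated by the difference operators (4.10) in $t,s$, with $r$ a central indeterminate. Fixing $r$ gives the model of [1].

**(III)** For $b_k>0$, the bound states of level $M$ form an irreducible module, isomorphic to the model on a triangular lattice of $(M+1)(M+2)/2$ points. In the parameter range of Section 5.4, the model on $\mathbb C[t^2,s^2]$ is irreducible. In both cases the generators are symmetric for Tratnik's weight [3], and his polynomials diagonalize $L_{12}$ and $L_{12}+L_{13}+L_{23}$. The spherical and cylindrical bases, their norms and their expansion coefficients are those of Sections 5 and 6.

In [1] the model is found from an ansatz and checked by computer. Post [4] approached it through $su(1,1)$ recoupling. Iliev [5] treated all $n$ by combining the connection coefficients of Jacobi polynomials on the simplex [6] with the difference equations of Geronimo and Iliev [7]. De Bie and van de Vijver [8] also use connection coefficients and [7]. Crampé, Frappat and Ragoucy [9] instead compute matrix elements from the defining relations and use an $S_5$ symmetry.

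The present proof of (II) replaces these inputs by a formula for the action on powers of one coordinate, (4.1), and a one-variable identity, (3.4). Every $L_{ij}$ with $i,j\ge1$ comes out as a product $\tau^*\tau$ of two half-step operators, up to constants. We have not found this factorization in the literature for $|i-j|>1$. The only results we quote are Wilson's one-variable formulas, and only for (III).

Several ideas are borrowed. The $\mathfrak{sl}_2$ description of the $L_{ij}$ is in [4, 11]. The form of the relations through order 6, with symmetrized Gram determinants, is that of Crampé, Gaboriaud, Poulain d'Andecy and Vinet [10]. The passage to the simplex is from [5, 12], and the one-variable half-step operators are classical [13]. Our polynomial basis is of split type, as in Post and Bertrand [14]. Our bijection can be viewed as an algebraic substitute for Koornwinder's transform from Jacobi to Wilson polynomials [15], extended to two variables by Crampé, Post and Vinet [16].

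## 2 The structure equations on the 3-sphere

The operators $\mathsf e_k=x_k^2$, $\mathsf f_k=\partial_{x_k}^2+a_k/x_k^2$, $\mathsf h_k=x_k\partial_{x_k}+\frac12$ satisfy $[\mathsf h,\mathsf e]=2\mathsf e$, $[\mathsf h,\mathsf f]=-2\mathsf f$, $[\mathsf f,\mathsf e]=4\mathsf h$. Hence the vectors

$$J_k=\tfrac14\big(\mathsf e_k+\mathsf f_k,\ \mathrm i(\mathsf f_k-\mathsf e_k),\ 2\mathrm i\,\mathsf h_k\big)$$

satisfy $[J_k^a,J_l^b]=-\delta_{kl}\epsilon_{abc}J_k^c$. In this section $i,j,k,l$ are distinct unless stated otherwise. The scalar products $P_{ij}=J_i\cdot J_j=\frac18(\mathsf e_i\mathsf f_j+\mathsf f_i\mathsf e_j-2\mathsf h_i\mathsf h_j)$ are

$$P_{ij}=\tfrac18\left(L_{ij}-\tfrac12\right),\qquad P_{ii}=\tfrac18\left(2a_i+\tfrac32\right).\tag{2.1}$$

Since $[P_{ij},J_j]=J_i\times J_j=-[P_{ij},J_i]$, we have

$$[P_{ij},P_{kl}]=0,\qquad [P_{ij},P_{jk}]=F_{ijk}:=(J_i\times J_j)\cdot J_k .$$

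Also, $L_{ij}$ commutes with $J_0+\dots+J_m$, and so with $H^{(m)}$, whenever $i,j\le m$. This holds for every $n$. For the rest of the section $n=3$.

**Ordering.** Every product below has degree at most 2 in each $J_i$. Write

$$J_i^aJ_i^b=\tfrac12\{J_i^a,J_i^b\}+X_i^{ab},\qquad X_iv=\tfrac12J_i\times v,\qquad 4X_iX_j=J_jJ_i^T-P_{ij}I.\tag{2.2}$$

For a polynomial $f$ in commuting vectors, let $:\!f\!:$ be the operator obtained by reading each $J_i^aJ_i^b$ as $\frac12\{J_i^a,J_i^b\}$. Ordinary vector identities hold between colons. Expanding an operator product by (2.2) gives $:\!f\!:$ plus terms containing matrices $X_i$. Reordering the factors only changes the signs of the $X_i$.

In the commutator of two multilinear expressions $f,g$ that share at most two indices, only terms with one $X_i$ survive. They sum to $:\!-\sum_iJ_i\cdot(\nabla_if\times\nabla_ig)\!:$. Expanding the double cross products gives the equations of orders 4 and 5:

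$$\begin{aligned}
[P_{kl},F_{ijk}]&=P_{il}P_{jk}-P_{ik}P_{jl},\\
[P_{ij},F_{ijk}]&=\tfrac12\{P_{ij},P_{ik}-P_{jk}\}+P_{jj}P_{ik}-P_{ii}P_{jk},\\
[F_{ijk},F_{ijl}]&=-\tfrac12\{P_{ij},F_{ikl}+F_{jkl}\}.
\end{aligned}\tag{2.3}$$

For a monomial $f$ in the $P_{ij}$, let $\overline f$ be the average over all orderings of its factors. Regard the factors as edges of a union of paths and cycles. For example, $P_{ki}P_{ij}P_{jl}=J_k^T(J_iJ_i^T)(J_jJ_j^T)J_l$.

The average product of signs is $0$ at an odd number of vertices, and at two opposite vertices of a square. It is $-1$ at the two ends of a double edge, $\frac{2-4}6=-\frac13$ at two other adjacent vertices, and $\frac{16-8}{24}=\frac13$ at all four vertices of a square. By (2.2), the difference $\overline f\,-:\!f\!:$ is therefore the sum, between colons, of the terms produced by the replacements

$$\begin{aligned}
P_{ij}^2&\to\tfrac12P_{ij},\\
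P_{ki}P_{ij}P_{jl}&\to\tfrac1{12}(P_{ij}P_{kl}-P_{jk}P_{il}),\\
P_{ij}P_{jk}P_{kl}P_{li}&\to\tfrac1{48}(P_{ij}P_{kl}+P_{jk}P_{li}).
\end{aligned}\tag{2.4}$$

The second is made once for each choice of middle edge, with $k=l$ allowed. In $P_{ij}^2P_{kl}^2$ the first is made in either factor or in both.

**Order 6.** For commuting vectors, $F_{ijk}F_{ijl}$ is the Gram determinant

$$G_{kl}=(P_{ii}P_{jj}-P_{ij}^2)P_{kl}-P_{ii}P_{jk}P_{jl}-P_{jj}P_{ik}P_{il}+P_{ki}P_{ij}P_{jl}+P_{kj}P_{ji}P_{il}.$$

Put $Y=P_{ik}P_{jl}+P_{il}P_{jk}$. Since $\epsilon_{abc}\epsilon_{a'b'c'}X_i^{aa'}X_j^{bb'}=\frac14(J_i^cJ_j^{c'}+J_j^cJ_i^{c'})$, we have $\frac12\{F_{ijk},F_{ijl}\}=\,:\!G_{kl}+\frac14Y\!:$. By (2.4), $\overline{G_{kl}}=\,:\!G_{kl}-\frac13P_{ij}P_{kl}-\frac1{12}Y\!:$. When $l=k$, each of the three pairs in $\{i,j,k\}$ contributes such corrections. Thus

$$\tfrac12\{F_{ijk},F_{ijl}\}=\overline{G_{kl}}+\tfrac13(P_{ij}P_{kl}+P_{ik}P_{jl}+P_{il}P_{jk}),\tag{2.5}$$

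$$F_{ijk}^2=\overline{G_{kk}}+\tfrac13\sum_{\rm cyclic}\big(P_{ij}P_{kk}+\{P_{ik},P_{jk}\}\big).\tag{2.6}$$

Reordering factors changes a product by terms of lower order, and (2.5), (2.6) remove any two $F$'s. By induction, every element of $\mathcal A$ is a symmetrized polynomial in the $L$'s and $F$'s that is at most linear in the $F$'s. This is closure at order 6.

**Order 8.** Four vectors in 3-space are dependent, so $:\!\det(P_{ij})\!:\,=0$. Let $\Sigma_1,\dots,\Sigma_5$ be the sums of the distinct monomials of the respective types

$$P_{ij}P_{kk}P_{ll},\qquad P_{ik}P_{jk}P_{ll},\qquad P_{ij}P_{kl}^2,\qquad P_{ki}P_{ij}P_{jl},\qquad P_{ij}P_{kl}.$$

They have 6, 12, 6, 12 and 3 terms. We apply (2.4) to the nonconstant parts of the determinant.

| Part of the determinant | Correction |
|---|---|
| $-\sum P_{kk}P_{ll}P_{ij}^2$ (6 terms) | $-\frac12\Sigma_1$ |
| $2\sum P_{ll}P_{ij}P_{jk}P_{ki}$ (4 terms) | $\frac13\Sigma_1-\frac16\Sigma_2$ |
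| $\sum P_{ij}^2P_{kl}^2$ (3 terms) | $\frac12\Sigma_3+\frac14\Sigma_5$ |
| $-2\sum P_{ij}P_{jk}P_{kl}P_{li}$ (3 terms) | $-\frac13\Sigma_3+\frac16\Sigma_4-\frac1{12}\Sigma_5$ |

The same rules give $\overline{\Sigma_3}=\,:\!\Sigma_3+\Sigma_5\!:$ and $\overline{\Sigma_m}=\,:\!\Sigma_m\!:$ for $m=1,2,4$. Adding the rows,

$$6\,\overline{\det(P_{ij})}=\overline{\Sigma_3}+\overline{\Sigma_4}-\overline{\Sigma_1}-\overline{\Sigma_2}.\tag{2.7}$$

Finally, the principal symbols of $L_{ij}$ and $F_{ijk}$ are nonzero multiples of $m_{ij}^2$ and $m_{ij}m_{jk}m_{ki}$, where $m_{ij}=x_ip_j-x_jp_i$. The relations among the $m_{ij}$ are generated by Plücker's quadric $m_{01}m_{23}-m_{02}m_{13}+m_{03}m_{12}$. So the six $L$'s are linearly independent, as are the four $F$'s, and any five $L$'s are algebraically independent. This proves (I).

## 3 Wilson polynomials in one variable

We write $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$, and likewise for Pochhammer symbols and for two signs. In a list of parameters, $a\pm b$ stands for two entries. Let $T^zf(t)=f(t+z)$. The Wilson polynomials [17]

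$$w_k=\sum_{j=0}^k\frac{(-k)_j(k+\alpha+\beta+\gamma+\delta-1)_j}{j!}(\alpha\pm t)_j\prod_{z=\beta,\gamma,\delta}(\alpha+z+j)_{k-j}$$

are symmetric in $\alpha,\beta,\gamma,\delta$. They are eigenfunctions, with eigenvalues $k(k+\alpha+\beta+\gamma+\delta-1)$, of

$$W_t(\alpha,\beta,\gamma,\delta)=\frac{Q(t)}{2t(2t+1)}(T-1)+\frac{Q(-t)}{2t(2t-1)}(T^{-1}-1),\tag{3.1}$$

where $Q(t)=(t+\alpha)(t+\beta)(t+\gamma)(t+\delta)$.

Let $w_k^{a,b}(x,t,y)$ be the polynomial with parameters $\frac a2\pm x$, $\frac b2\pm y$. The sum shows that its total degree in $t^2,y^2$ is at most $k$. Both of Wilson's orthogonality relations [17] can be written as

$$\int w^{a,b}_kw^{a,b}_{k'}\,K_a(x,t)K_b(t,y)\,d\sigma(t)=\delta_{kk'}\,h_k(a,b)\,K_{a+b+2k}(x,y),\tag{3.2}$$

where $a,b>0$ and $h_k(a,b)=k!\,(k+a+b-1)_k\,\Gamma(k+a)\Gamma(k+b)/\Gamma(2k+a+b)$.

- **Continuous case.** The numbers $x^2<a^2/4$ and $y^2<b^2/4$ are real, and $K_c(x,y)=\Gamma(\frac c2\pm x\pm y)$. The integral is over $t=\mathrm iv$, $v>0$, with $d\sigma=dv/(2\pi|\Gamma(2\mathrm iv)|^2)$.
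- **Discrete (Racah) case.** Here $x>0$ and $y=x+\frac{a+b}2+m$ with $m\in\mathbb N=\{0,1,\dots\}$, and $K_c(x,y)=\Gamma(y+\frac c2\pm x)/\Gamma(y+1-\frac c2\pm x)$. The measure has mass $2t$ at $t=x+\frac a2+\ell$, $0\le\ell\le m$. Both sides vanish if $k>m$.

The model itself needs only the following calculation. For $E-A\in\mathbb N$, attach to the "segment" from $A$ to $E$ the polynomial

$$[A,E](t)=\prod_{j=0}^{E-A-1}\left(\left(A+j+\tfrac12\right)^2-t^2\right),$$

and set $[A+\frac12,A-\frac12]=1/(A^2-t^2)$. Factoring the differences of squares gives

$$T^{1/2}[A,E]=(A-t)(E+t)\left[A+\tfrac12,E-\tfrac12\right].\tag{3.3}$$

Let $\Delta f(t)=(f(t)-f(-t))/2t$. Even factors pass through $\Delta$, so (3.3) gives

$$\Delta\,g\,T^{1/2}[A,E]=\begin{cases}-(E-A)\,[A+\frac12,E-\frac12],&g=1,\\ [A-\frac12,E-\frac12],&g=t+A,\\ [A+\frac12,E+\frac12],&g=t-E,\\ 0,&g=(t+A)(t-E).\end{cases}\tag{3.4}$$

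In the first three cases we say that the segment *shrinks*, *moves left* or *moves right*.

On even functions, $\Delta gT^{1/2}$ is the difference operator $\frac1{2t}\big(g(t)T^{1/2}-g(-t)T^{-1/2}\big)$. In particular, $W_t=(\Delta QT^{1/2})(\Delta T^{1/2})$.

## 4 Construction of the model

Until Section 4.4, $n\ge2$ and $b_k\in\mathbb C$ are arbitrary. We work where all $x_k>0$.

### 4.1 A realization of $H^{(1)},\dots,H^{(n)}$

Put $y_k=x_k^2$, $\partial_k=\partial/\partial y_k$, $\partial_{ij}=\partial_i-\partial_j$ and $\psi=\prod x_k^{b_k+1/2}$. Conjugation by $\psi$ turns $\mathsf f_k$ into $4(y_k\partial_k^2+c_k\partial_k)$ and $\mathsf h_k$ into $2y_k\partial_k+c_k$. By (2.1),

$$\psi^{-1}L_{ij}\psi=4D_{ij}-2c_ic_j+\tfrac12,\qquad D_{ij}=(y_iy_j\partial_{ij}+c_iy_j-c_jy_i)\,\partial_{ij}.$$

Define

$$u_k=y_0+\dots+y_k,\qquad \rho_k=\tfrac12(c_0+\dots+c_k-1),\qquad C_k=\rho_k^2-\sum_{0\le i<j\le k}D_{ij},$$

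so that $\psi^{-1}H^{(k)}\psi=\frac14(k-1)^2-4C_k$. The $C_k$ commute with one another.

For $i<j$, the derivative $\partial_{ij}u_l$ is $1$ if $i\le l<j$ and $0$ otherwise. Hence $C_k$ commutes with multiplication by $u_l$ for $l\ge k$. Only the $D_{0j}$ act nontrivially on a power of $y_0$, and $D_{0j}y_0^z=z(z+b_0)y_jy_0^{z-1}-zc_jy_0^z$. Summing over $j$,

$$\big((z+\rho_k)^2-C_k\big)\,y_0^z=z(z+b_0)\,u_k\,y_0^{z-1}.\tag{4.1}$$

Consider a monomial $u^m=u_0^{m_0}\cdots u_n^{m_n}$ with $m_0\in\mathbb C$ and $m_1,\dots,m_n\in\mathbb N$. Starting at the origin, lay out consecutively the lengths

$$\tfrac12c_0,\ m_0,\ \tfrac12c_1,\ m_1,\ \dots,\ \tfrac12c_n,\ m_n .$$

The $k$th *segment* has length $m_k$ and runs from $A_k$ to $E_k$. The $k$th *gap* runs from $E_{k-1}$ to $A_k$. In formulas,

$$E_k=m_0+\dots+m_k+\rho_k+\tfrac12,\qquad A_k=E_k-m_k=E_{k-1}+\tfrac12c_k .$$

Put $N_m=\prod_{k=1}^n[A_k,E_k](t_k)$. For fixed total degree $\nu=m_0+\dots+m_n$, the $N_m$ form a basis of $\mathcal P=\mathbb C[t_1^2,\dots,t_n^2]$, because their leading terms are $\pm\prod t_k^{2m_k}$.

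Let $V_\nu$ be the span of the $u^m$ of total degree $\nu$, and define

$$\Psi_\nu:\mathcal P\to V_\nu,\qquad f(t_1^2,\dots,t_n^2)\mapsto f(C_1,\dots,C_n)\,y_0^\nu .$$

Apply (4.1) with $z=\nu,\nu-1,\dots$, first $m_n$ times with $k=n$, then $m_{n-1}$ times with $k=n-1$, and so on. This gives

$$\Psi_\nu N_m=(m_0+1)_d\,(m_0+c_0)_d\;u^m,\qquad d=\nu-m_0.\tag{4.2}$$

Now fix $\nu$ with $\nu,\nu+b_0\notin\mathbb Z$, and put $t_0=b_0/2$. For $m_0\in\nu+\mathbb Z$, define a linear map by

$$\Phi^c(u^m)=\Gamma(m_0+1)\Gamma(m_0+c_0)\,N_m=\Gamma\left(E_0+\tfrac12\pm t_0\right)N_m .$$

The superscript records the parameters $c=(c_0,\dots,c_n)$. By (4.2), $\Phi^c:V_\nu\to\mathcal P$ is a constant multiple of $\Psi_\nu^{-1}$. Therefore

$$\Phi^cC_k=t_k^2\,\Phi^c.\tag{4.3}$$

We also need the effect of multiplication by $y_k=u_k-u_{k-1}$, for $k\ge1$. Let $\mathbf e_k$ be the $k$th unit vector, and lay out a monomial $v$ with parameters $c+2\mathbf e_k$. Its $k$th gap, from $E$ to $A$ say, is one unit longer than $c_k/2$.

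Giving this unit to the segment on the right produces the layout of $u_kv$ with parameters $c$. Giving it to the segment on the left produces that of $u_{k-1}v$. No other gap moves. Hence

$$\Phi^c(y_kv)=\lambda_k(E,A)\,\Phi^{c+2\mathbf e_k}(v),\tag{4.4}$$

where

$$\lambda_k(E,A)=\left((A-\tfrac12)^2-t_k^2\right)-\left((E+\tfrac12)^2-t_{k-1}^2\right).$$

For $k=1$ the second term comes from the gamma factor.

### 4.2 A realization of $\partial_{ij}$

Let $1\le i<j\le n$, and let $\Delta_k,T_k$ act on $t_k$. Define

$$g_{ij}=\prod_{k=i+1}^{j-1}\left(t_{k-1}+t_k+\tfrac12c_k\right),\qquad \tau_{ij}=\Delta_i\cdots\Delta_{j-1}\;g_{ij}\;(T_i\cdots T_{j-1})^{1/2}.\tag{4.5}$$

Note that $\tau_{ij}$ does not depend on $c_i$ or $c_j$. To apply it to $\Phi^c(u^m)$, write

$$t_{k-1}+t_k+\tfrac12c_k=(t_{k-1}-E_{k-1})+(t_k+A_k)$$

and expand $g_{ij}$. Each term distributes $j-i-1$ linear factors among the $j-i$ variables $t_i,\dots,t_{j-1}$. By (3.4), a term vanishes if some variable receives two factors.

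In a surviving term, therefore, exactly one variable $t_l$ receives none. This forces $t_k$ to receive $t_k-E_k$ for $k<l$, and $t_k+A_k$ for $k>l$. So the $l$th segment shrinks, with coefficient $-m_l$, and the other segments in the range move toward it. Gaps $i$ and $j$ grow by $\frac12$, and all other gaps keep their lengths.

This is the layout of $u^m/u_l$ with parameters $c'=c+\mathbf e_i+\mathbf e_j$. Since $\partial_{ij}u^m=\sum_{l=i}^{j-1}m_lu^m/u_l$, we obtain

$$\tau_{ij}\Phi^c=-\Phi^{c'}\partial_{ij}.\tag{4.6}$$

### 4.3 Completing the model

Define $\tau_{ij}^*$ as in (4.5), with $g_{ij}$ replaced by $p_iq_jg_{ij}$, where

$$p_i=\left(t_i+\tfrac12c_i\right)^2-t_{i-1}^2,\qquad q_j=\left(t_{j-1}+\tfrac12c_j\right)^2-t_j^2 .$$

Lay out a monomial $v$ with parameters $c'$. Then $E_{i-1}+\frac12=A_i-\frac12c_i$ and $A_j-\frac12=E_{j-1}+\frac12c_j$. Expanding the squares gives

$$\begin{aligned}
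p_i&=c_i(t_i+A_i)-\lambda,&\lambda&=\lambda_i\left(E_{i-1},A_i+\tfrac12\right),\\
q_j&=c_j(t_{j-1}-E_{j-1})+\lambda',&\lambda'&=\lambda_j\left(E_{j-1}-\tfrac12,A_j\right).
\end{aligned}$$

Both $\lambda$ and $\lambda'$ are even in every variable, so they pass through the $\Delta_k$. Thus $\tau_{ij}^*\Phi^{c'}v$ is a sum of four terms, which we evaluate with the same expansion of $g_{ij}$.

1. The term $-\lambda\lambda'$ gives $\lambda\lambda'\,\Phi^{c+2\mathbf e_i+2\mathbf e_j}(\partial_{ij}v)$, by (4.6). In each monomial that occurs, gap $i$ runs from $E_{i-1}$ to $A_i+\frac12$, and gap $j$ from $E_{j-1}-\frac12$ to $A_j$. Two uses of (4.4) turn this into $\Phi^c(y_iy_j\partial_{ij}v)$.
2. In the term $c_i\lambda'(t_i+A_i)$, the variable $t_i$ already has a factor. This forces every $t_k$ in the range to receive $t_k+A_k$, so all these segments move left. The result is $c_i\lambda'\,\Phi^{c+2\mathbf e_j}(v)=c_i\Phi^c(y_jv)$.
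3. In the term $-c_j\lambda(t_{j-1}-E_{j-1})$, all these segments move right. The result is $-c_j\lambda\,\Phi^{c+2\mathbf e_i}(v)=-c_j\Phi^c(y_iv)$.
4. The term with $c_ic_j$ distributes $j-i+1$ factors among $j-i$ variables, so it vanishes.

Adding the four terms and then using (4.6),

$$\tau_{ij}^*\Phi^{c'}=\Phi^c\,(y_iy_j\partial_{ij}+c_iy_j-c_jy_i),\tag{4.7}$$

$$\Phi^cD_{ij}=-\tau_{ij}^*\tau_{ij}\,\Phi^c.\tag{4.8}$$

The action of $\mathcal A$ on $\psi V_\nu$ is faithful. Indeed, $V_\nu=y_0^\nu\,\mathbb C[y_1/y_0,\dots,y_n/y_0]$, the ratios $y_k/y_0$ are coordinates on the sphere, and a differential operator that kills all polynomials is zero. Likewise, a difference operator with rational coefficients that kills $\mathcal P$ is zero, since elements of $\mathcal P$ take arbitrary values at finitely many translates of a generic point.

The $H^{(k)}$ and the $L_{ij}$ with $i,j\ge1$ generate $\mathcal A$. So (4.3) and (4.8) prove the following statement.

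**Theorem.** *For all $n\ge2$ and all complex $b_k$, the assignment*

$$H^{(k)}\mapsto\tfrac14(k-1)^2-4t_k^2,\qquad L_{ij}\mapsto-4\tau_{ij}^*\tau_{ij}-2c_ic_j+\tfrac12\tag{4.9}$$

*for $1\le k\le n$ and $1\le i<j\le n$ extends to an isomorphism of $\mathcal A$ onto the algebra generated by these difference operators.*

In particular, the difference operators satisfy every structure equation, and no separate verification is needed.

### 4.4 The model on the 3-sphere

From now on $n=3$ and $(t_1,t_2,t_3)=(t,s,r)$. The model reads

$$\begin{aligned}
H&=1-4r^2,\qquad H^{(2)}=\tfrac14-4s^2,\qquad L_{01}=-4t^2-\tfrac12+b_0^2+b_1^2,\\
L_{12}&=-4W_t\left(\tfrac{c_1}2\pm t_0,\tfrac{c_2}2\pm s\right)-2c_1c_2+\tfrac12,\\
L_{23}&=-4W_s\left(\tfrac{c_2}2\pm t,\tfrac{c_3}2\pm r\right)-2c_2c_3+\tfrac12,\\
L_{13}&=-4\tau_{13}^*\tau_{13}-2c_1c_3+\tfrac12 .
\end{aligned}\tag{4.10}$$

No operator shifts $r$, so we may fix $r=M+\rho_3$ with any $M\in\mathbb C$. The first five operators are then those of [1].

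That paper takes $L_{03}=H-H^{(2)}-a_3-L_{13}-L_{23}$ as its sixth generator. To recover its form, put $\alpha,\delta=\frac{c_2}2\pm s$ and $\beta,\gamma=\frac{c_1}2\pm t_0$. Write $p(t)=p_1$, $q(s)=q_3$ and $S=T_2$, and define operators in $t$ by $U_z=\Delta(t+z-\frac12)T^{1/2}$ and $U^*=\Delta\,p(t)(t+\alpha)T^{1/2}$. Writing out $\Delta_2$ gives

$$\tau_{13}^*\tau_{13}=\sum_{\pm s}\frac{q(s)}{2s(2s+1)}\,U^*(U_{\alpha+1}S-U_\delta),$$

where $\sum_{\pm s}$ adds the image under $s\to-s$, $S\to S^{-1}$. Comparing the coefficients of $T^{\pm1}$ and the action on $1$ shows that

$$U^*U_z=W_t(\alpha,\beta,\gamma,z)+p(\alpha)-(\alpha^2-t^2).$$

The terms $\alpha^2-t^2$ cancel against $W_s$, leaving

$$\begin{aligned}
L_{03}={}&\sum_{\pm s}\frac{2q(s)}{s(2s+1)}\Big[\big(W_t(\alpha,\beta,\gamma,\alpha+1)+p(\alpha)\big)S-W_t(\alpha,\beta,\gamma,\delta)-p(\alpha)\Big]\\
&+4s^2-4r^2+b_3^2-\tfrac12+2c_3(c_1+c_2).
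\end{aligned}$$

This is the operator $L_{34}$ of [1]. The fraction is its coefficient $A(s)$, and the first term in the bracket is its $S(L_{\alpha\beta}L_{\alpha\gamma})_t$. This proves (II).

A few constants printed in [1] differ from those derived here and appear to be misprints. Examples are the sign in the relation between $a_i$ and $b_i$, the sign of the $1$ in $H$, and the sign of its $b_3^2+b_4^2$ in $D(s)$. Also, (2.7) gives $1/96$ and $7/72$ where $1/92$ and $7/62$ are printed.

## 5 The weight function and the norms

### 5.1 Finite dimensional representations

Let $b_k>0$ and $M\in\mathbb N$, and let $\Pi_M$ be the space of forms of degree $M$ in $y_0,\dots,y_3$. On the simplex $u_3=1$ these are the polynomials of degree at most $M$. The $L^2$ product of wave functions $\psi f$ becomes, up to a constant, integration against $y^b=\prod y_k^{b_k}$.

The operators $D_{ij}=y^{-b}\partial_{ij}\,y_iy_jy^b\,\partial_{ij}$ are symmetric, by integration by parts. They therefore preserve

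$$\mathcal E_M=\Pi_M\ominus u_3\Pi_{M-1}\cong\Pi_M/u_3\Pi_{M-1}.$$

After division by $y_0^\nu$, the identity $D_{ij}\Psi_\nu f=-\Psi_\nu\tau_{ij}^*\tau_{ij}f$ is polynomial in $\nu$. It therefore holds for $\nu=M$. By (4.2), $\Psi_M$ induces a module map from $\mathcal P$ onto $\mathcal E_M$. Its kernel is spanned by the $N_m$ with $m_3>0$ or $m_0<0$.

The $N_m$ with $m_3>0$ span the multiples of $r^2-(M+\rho_3)^2$. Thus $\psi\mathcal E_M$ consists of bound states of energy $1-4(M+\rho_3)^2$. Polynomials are dense, so these spaces give all the bound states. We set $r=M+\rho_3$.

The $N_m$ with $m_3=0$ and $m_0<0$ vanish on the lattice

$$\Lambda=\{(t,s)=(\ell_1+\rho_1,\ \ell_2+\rho_2):\ \ell_1,\ell_2\in\mathbb N,\ \ell_1\le\ell_2\le M\}.$$

Indeed, the factor in $s$ vanishes if $\ell_2>m_0+m_1$. Otherwise $m_0<\ell_1\le m_0+m_1$, and the factor in $t$ vanishes.

Since $\dim\mathcal E_M=(M+1)(M+2)/2=|\Lambda|$, the kernel is exactly the ideal of $\Lambda$. Hence $\mathcal E_M$ is the model (4.10) acting on functions on $\Lambda$. Moreover, the polynomials in $t^2,s^2$ of degree at most $M$ restrict bijectively to these functions.

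The delta functions on $\Lambda$ have distinct joint eigenvalues for $L_{01}$ and $H^{(2)}$, so they are orthogonal. The inner product is thus $\sum_\Lambda\omega f\bar g$ for a positive weight $\omega$. By (3.1), the symmetry of $L_{12}$ says that

$$\frac{\omega(t+1,s)}{\omega(t,s)}=\frac{t+1}t\,\frac{Q(t)}{Q(-t-1)},\qquad Q=p_1q_2 .$$

The operator $L_{23}$ gives the same equation in $s$, with $Q=p_2q_3$. The discrete kernels satisfy

$$\frac{K_c(x,t+1)}{K_c(x,t)}=\frac{K_c(t+1,x)}{K_c(t,x)}=\frac{(t+\frac c2)^2-x^2}{(t+1-\frac c2)^2-x^2}.$$

So, up to a constant,

$$\langle f,g\rangle=\iint f\,\bar g\;K_{c_1}(t_0,t)\,K_{c_2}(t,s)\,K_{c_3}(s,r)\;d\sigma(t)\,d\sigma(s).\tag{5.1}$$

Thus $\omega=4ts\,K_{c_1}K_{c_2}K_{c_3}$, which is Tratnik's Racah weight.

A submodule is invariant under $t^2$ and $s^2$, so it is spanned by delta functions. The matrix entries of $L_{12}$ and $L_{23}$ between neighboring points of $\Lambda$ are nonzero, by (3.1). Hence $\mathcal E_M$ is irreducible (compare [8, 18]).

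### 5.2 Norms of the spherical and cylindrical bases

Let $\chi_{\ell_1}(t)$ and $\chi_{\ell_2}(s)$ be the indicator functions of the lines $t=\ell_1+\rho_1$ and $s=\ell_2+\rho_2$. On each line, (5.1) is a one-variable Racah weight. So (3.1) and (3.2) give three orthogonal bases.

| Diagonal operators | Basis | Squared norm |
|---|---|---|
| $L_{01},\ H^{(2)}$ | $\chi_{\ell_1}(t)\chi_{\ell_2}(s)$, $\ \ell_1\le\ell_2\le M$ | $\omega(t,s)$ |
| $L_{12},\ H^{(2)}$ | $f_{k,\ell_2}=w_k^{c_1,c_2}(t_0,t,s)\chi_{\ell_2}(s)$, $\ k\le\ell_2\le M$ | $2s\,h_k(c_1,c_2)K_{c_1+c_2+2k}(t_0,s)K_{c_3}(s,r)$ |
| $L_{01},\ L_{23}$ | $g_{\ell_1,k}=\chi_{\ell_1}(t)w_k^{c_2,c_3}(t,s,r)$, $\ \ell_1+k\le M$ | $2t\,h_k(c_2,c_3)K_{c_1}(t_0,t)K_{c_2+c_3+2k}(t,r)$ |

In the last column, $t=\ell_1+\rho_1$ and $s=\ell_2+\rho_2$.

### 5.3 A basis for $L_{12}$, $L_{12}+L_{13}+L_{23}$

Tratnik's polynomials [3] are

$$R_{k,l}=w_k^{c_1,c_2}(t_0,t,s)\;w_l^{c_1+c_2+2k,\,c_3}(t_0,s,r).$$

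They have degree at most $k+l$ in $t^2,s^2$. Put $\kappa=c_1+c_2+c_3$. Applying (3.2) first in $t$ and then in $s$ gives

$$\langle R_{k,l},R_{k',l'}\rangle=\delta_{kk'}\delta_{ll'}\,h_k(c_1,c_2)\,h_l(c_1+c_2+2k,c_3)\,K_{\kappa+2k+2l}(t_0,r).\tag{5.2}$$

The case $k=l=0$ is the norm of $1$. For $d\le M$, the $R_{k,l}$ with $k+l\le d$ have nonzero norms, so they form a basis of the polynomials of degree at most $d$.

Let $\theta=\sum_{i=1}^3y_i\partial_i$. Adding three of the $D_{ij}$ gives

$$Z:=-(D_{12}+D_{13}+D_{23})=\theta(\theta+\kappa-1)-(u_3-y_0)\sum_{i=1}^3(y_i\partial_i^2+c_i\partial_i).$$

By (4.2), the polynomials of degree at most $d\le M$ correspond to the classes modulo $u_3$ of forms of degree at most $d$ in $y_1,y_2,y_3$. Modulo $u_3$, the last term lowers this degree. So in the model, $Z$ acts on polynomials of degree $d$ as $d(d+\kappa-1)$, up to lower degree.

Being symmetric, $Z$ acts as exactly this scalar on those orthogonal to all lower degrees. (This standard argument is also used in [7].) Together with (3.1), this gives

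$$-D_{12}R_{k,l}=k(k+c_1+c_2-1)R_{k,l},\qquad ZR_{k,l}=(k+l)(k+l+\kappa-1)R_{k,l}.\tag{5.3}$$

These identities are polynomial in the parameters, and they hold for all $b_i>0$ and all integers $M\ge k+l$. They therefore hold for all parameters.

### 5.4 Infinite dimensional representations

Now let $c_1,c_2,c_3>0$, and let $t_0^2<c_1^2/4$ and $r^2<c_3^2/4$ be real. With the continuous kernels and measure, (5.1) is Tratnik's Wilson inner product on $\mathbb C[t^2,s^2]$. Two applications of (3.2) again give (5.2), now for all $k,l$. So the $R_{k,l}$ form an orthogonal basis.

The symmetry of the generators follows from the finite case. Let $\mathcal L(f)$ be the coefficient of $R_{0,0}=1$ in the expansion of $f$. By Cramer's rule it is a rational function of the parameters, regular wherever the $R_{k,l}$ form a basis. It equals $\langle f,1\rangle/\langle1,1\rangle$ here, and also in the finite case once $M\ge\deg f$.

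Hence $\mathcal L(g\,L_{ij}f-f\,L_{ij}g)$ vanishes for all $b_k>0$ and all large integers $M$, and so vanishes identically. The $L_{ij}$ have real coefficients, so they are symmetric.

Finally, let $\mathcal I$ be a submodule. By (5.3), $Z$ is diagonalizable with finite dimensional, mutually orthogonal eigenspaces. Hence $\mathbb C[t^2,s^2]=\mathcal I\oplus\mathcal I^\perp$. Both summands are submodules, and in particular ideals, so $\mathcal I\cdot\mathcal I^\perp\subset\mathcal I\cap\mathcal I^\perp=0$. A polynomial ring has no zero divisors, so one summand is zero. The representation is irreducible.

## 6 Expansion coefficients

In the finite case, the inner product of any function $f$ with the delta function at $(t,s)\in\Lambda$ is $\omega(t,s)f(t,s)$. This relates the first basis of Section 5.2 to the other two and to Tratnik's basis. The supports of $f_{k,\ell_2}$ and $g_{\ell_1,l}$ are disjoint if $\ell_1>\ell_2$. Otherwise they meet at most in $(t,s)=(\ell_1+\rho_1,\ell_2+\rho_2)$, and

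$$\langle f_{k,\ell_2},g_{\ell_1,l}\rangle=\omega(t,s)\;w_k^{c_1,c_2}(t_0,t,s)\;w_l^{c_2,c_3}(t,s,r).$$

The identification in Section 5.1 is an isometry up to a constant. After division by the norms, these numbers are therefore the overlaps of the corresponding wave functions on the sphere. This completes the proof of (III).

## 7 Conclusions and discussion

The difference model is the differential representation written in the basis that the commuting operators $H^{(k)}$ generate from the single vector $\psi y_0^\nu$. Tratnik's polynomials play no part in its construction. Their two-variable difference equations, which are an input in [5, 8], are obtained here as (5.3).

For general $n$, formula (4.9) builds the generators from half-step operators with fully factored coefficients. These resemble the monopole operators of quantized Coulomb branches, which Allegretti and Shan [19] relate to skein algebras. It would be interesting to know whether a $q$-analogue of (3.4) gives an equally short construction for the higher rank Askey–Wilson algebra.
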